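# Tomography of Boson Sampling States: Optimal Copy Complexity in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many copies are needed to learn the state produced by a boson sampler. For $k$ photons sent through an unknown $m$-mode interferometer, we show that $\Theta(km/\varepsilon^2)$ copies are necessary and sufficient for trace distance $\varepsilon$. The lower bound holds for all collective measurements. The upper bound is attained by heterodyne detection and a polynomial-time algorithm, for which the best previous guarantee was $O(m^8\log m/\varepsilon^4)$. For Fock states of bounded occupation under an arbitrary Gaussian unitary, the answer is $\Theta(m^2/\varepsilon^2)$, up to an additive term that is doubly logarithmic in the squeezing. We also show that a Gaussian unitary applied to any product of single-mode pure states with exponential photon-number tails can be learned in polynomial time, with no nondegeneracy condition. The proofs treat heterodyne data as a large dimensional independent component model.

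## 1 Introduction

Boson sampling is one of the main proposals for demonstrating quantum advantage (Aaronson and Arkhipov, 2011). Single photons enter $k$ of the $m$ ports of an interferometer, and counting them at the output is believed to be hard to simulate classically. The output state is nevertheless specified by $O(km)$ numbers. The goal of tomography is to find such a description from independent copies of the state.

Tomography of general bosonic states takes exponentially many copies (Mele et al., 2024), whereas Gaussian states are by now well understood. See, e.g., Bittel et al. (2025) and Chen et al. (2026a,b). Boson sampling states are far from Gaussian, and Aaronson and Grewal (2023) asked whether they can be learned efficiently. Zhao et al. (2024) showed that polynomially many copies suffice for the larger class of *Gaussian-entanglable* states, which are Gaussian unitaries applied to products of single-mode pure states. In general, their post-processing takes exponential time. Iosue et al. (2025) then gave a polynomial-time algorithm for Fock inputs. For bounded occupation numbers and squeezing factor $z$, it uses $O(m^8z^{20}\log m/\varepsilon^4)$ copies.

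Iosue et al. suspected that this bound is loose. They also raised the questions of lower bounds and of reducing the dependence on squeezing. To our knowledge, the optimal number of copies has remained unknown, as has the price of insisting on simple measurements and polynomial time.

We show that the optimal number for boson sampling is of order $km/\varepsilon^2$, with no logarithmic factor, and that simple measurements and polynomial time cost only a constant. For a general Gaussian unitary we obtain the optimal order $m^2/\varepsilon^2$, and the factor $z^{20}$ becomes an additive term of order roughly $m\log\log z$. Only Gaussian operations are used. By contrast, such operations are suboptimal by a factor of $m$ for mixed Gaussian states (Chen et al., 2026a,b). Finally, we give a polynomial-time algorithm for all Gaussian-entanglable states whose inputs have exponential photon-number tails.

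The key idea comes from Auddy and Yuan (2023), who studied independent component analysis (ICA) in large dimension. They showed that $k$ sources can be unmixed in polynomial time from about $k^2$ observations, and that each direction is then estimated much more accurately than the cumulant tensor itself. Their method centers the tensor squares of the data, uses half of the sample to project the cumulant onto its range, slices it at random, and refines the result by fixed-point iteration. In ICA, the threshold $k^2$ appears to be a computational barrier. In tomography all $k$ directions must be accurate at once, so that $km\ge k^2$ copies are needed anyway and the barrier is harmless. Our sources are complex, noisy and only approximately orthogonal, so we prove the required version of their method in full.

Our work draws on several other sources. The decomposable form of the fourth moments of a transformed Fock state was exploited by Iosue et al. (2025). Viewing the cumulant as an operator on Hermitian matrices goes back to Cardoso and Souloumiac (1993), and its insensitivity to Gaussian noise is used by Arora et al. (2012). For random slicing, see Anandkumar et al. (2014), Goyal et al. (2014) and Schramm and Steurer (2017). Our removal of squeezing adapts the recursion of Bittel et al. (2025). Fermionic analogues are studied by Heo et al. (2026) and Amidi et al. (2026). Zhao and Zhuang (2026) learn non-Gaussian *unitaries*, a setting in which the learner chooses the input.

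Section 2 gives the lower bound and the link with ICA. Section 3 develops the optimal procedure, Section 4 treats general product inputs, and Section 5 concludes. Proofs are in the Appendix.

## 2 Information Theoretical Limits

### 2.1 Setup and Minimax Lower Bound

We identify $\mathbb C^m$ with $\mathbb R^{2m}$, put $\langle\xi,\alpha\rangle=\operatorname{Re}\xi^\dagger\alpha$, and let $\Omega$ be multiplication by $\mathrm i$. A state $\rho$ has characteristic function $\chi_\rho(\xi)=\operatorname{Tr}\rho e^{\mathrm i\langle\xi,\hat a\rangle}$, where $\langle\xi,\hat a\rangle=\frac12\sum_j(\bar\xi_j\hat a_j+\xi_j\hat a_j^\dagger)$.

A real-linear map $S$ is symplectic if $S^\top\Omega S=\Omega$. The Gaussian unitary $\mathcal U_{S,r}$ sends $\chi(\xi)$ to $e^{\mathrm i\langle\xi,r\rangle}\chi(S^\top\xi)$, and we write $\mathcal U_S=\mathcal U_{S,0}$. Interferometers correspond to unitary matrices $S=W$. Heterodyne detection returns $\alpha\in\mathbb C^m$ with
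$$\mathbb E e^{\mathrm i\langle\xi,\alpha\rangle}=\chi_\rho(\xi)e^{-|\xi|^2/8}.\tag{1}$$
We scale the covariance matrix $V$ of a state so that the vacuum has $V=I$. Then $\alpha$ has real covariance $(V+I)/4$. See Serafini (2017) for these facts, and for Williamson's decomposition $V=QDQ^\top$ of a positive definite matrix, in which $Q$ is symplectic and $D$ is diagonal and commutes with $\Omega$.

Fix an integer $F\ge1$ and let $z\ge16$. Write $|f\rangle$ for the Fock state with occupations $f\in\{0,\dots,F\}^m$, and $\hat n=\hat a^\dagger\hat a$. We consider three nested classes:

- $\mathsf{BS}(m,k,F)$ consists of the states $\mathcal U_W|f\rangle$, where $W$ is unitary and $f$ has $k\geq1$ nonzero entries.
- $\mathsf{GF}(m,F,z)$ consists of the states $\mathcal U_{S,r}|f\rangle$ with $\|S\|\le z$.
- $\mathsf{GE}(m,F,z)$ consists of the states $\mathcal U_{S,r}\bigotimes_j\varphi_j$ with $\|S\|\le z$, where the $\varphi_j$ are single-mode pure states with $\langle\varphi_j|e^{\hat n/F}|\varphi_j\rangle\le e$.

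Standard boson sampling is the case $F=1$ of the first class. The loss is the trace distance $d$, which equals $(1-|\langle\psi|\psi'\rangle|^2)^{1/2}$ for pure states. A procedure *learns* a class to accuracy $\varepsilon\in(0,1)$ if, for every member, its output is within $\varepsilon$ with probability at least $2/3$.

Throughout, $C$ and $c$ are positive constants that depend only on $F$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm. Running time counts arithmetic operations, with Gaussian sampling and eigendecomposition as primitives.

**Theorem 2.1.** *There are absolute constants $c_0,\varepsilon_0>0$ with the following property. If $m\ge2$, $1\le k\le m$ and $\varepsilon\le\varepsilon_0$, then learning $\mathsf{BS}(m,k,F)$ to accuracy $\varepsilon$ requires at least $c_0km/\varepsilon^2$ copies. This holds for arbitrary collective measurements and arbitrary output states.*

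### 2.2 Heterodyne Detection and ICA

Measure two copies by heterodyne detection and add independent $N(0,I_{2m}/4)$ noise to each outcome. Call the results $\alpha$ and $\alpha'$, and define one *observation* as $X=(\alpha-\alpha')/\sqrt2$.

**Lemma 1.** *If the state is $\mathcal U_{S,r}|f\rangle$ and $\|S\|^2\le2$, then $X$ has the law of $SZ+\zeta$, where $\zeta\sim N(0,(2I-SS^\top)/4)$ is independent of $Z$. The coordinates $Z_j$ are independent, rotation invariant and $C$-subgaussian. They satisfy*
$$\mathbb E|Z_j|^2=f_j+1,\qquad 2(\mathbb E|Z_j|^2)^2-\mathbb E|Z_j|^4=\kappa_j:=f_j(f_j+1)/2,$$
*and $Z_j$ is Gaussian when $f_j=0$.*

Thus each occupied port is a source with $\kappa_j\ge1$, and the interferometer is the mixing matrix.

## 3 Computationally Tractable Tomography

We first solve the unmixing problem in dimension $k$. Suppose that
$$X=AZ+\zeta\in\mathbb C^k,\qquad\|A-U\|\le\eta\le1.\tag{2}$$
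Here $A$ is real-linear, $U=[u_1,\dots,u_k]$ is unitary, and $Z_1,\dots,Z_k$ are as in Lemma 1 with $1\le f_j\le F$. The noise $\zeta$ is an independent centered Gaussian vector with real covariance at most $2I$.

### 3.1 Moment Estimation

Let $\mathbb H_k$ be the real space of $k\times k$ Hermitian matrices, with inner product $\langle B,G\rangle=\operatorname{tr}BG$. Write $Y\otimes Y$ for the operator $G\mapsto\langle Y,G\rangle Y$ on this space. With $E_j=u_ju_j^\dagger$, the target is the rank-$k$ operator
$$\mathcal K=\sum_{j=1}^k\kappa_jE_j\otimes E_j.$$
From $n$ independent pairs $(X_i,X_i')$ of observations, form
$$Y_i=\frac{X_iX_i^\dagger-X_i'X_i'^\dagger}{\sqrt2},\qquad\tilde Y_i=\frac{X_iX_i'^\dagger+X_i'X_i^\dagger}{\sqrt2},\qquad\hat{\mathcal K}=\frac1n\sum_{i=1}^n(\tilde Y_i\otimes\tilde Y_i-Y_i\otimes Y_i).$$
Pairing centers the tensor squares exactly and cancels the Gaussian part of the fourth moment, so no covariance has to be plugged in. Put $\mathcal E=\hat{\mathcal K}-\mathbb E\hat{\mathcal K}$ and $\ell=\log(2k)$.

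**Lemma 2.** *Assume (2) and $n\ge k^2$. Fix $B\in\mathbb H_k$ with $\|B\|_{\rm HS}\le1$ and a unit vector $u$. Then:*

1. *$\|\mathbb E\hat{\mathcal K}-\mathcal K\|\le C\eta$.*
2. *$\|\mathcal E\|\le Ck/\sqrt n$ with probability at least $0.99$.*
3. *$\mathbb E|\mathcal E(B)u|^2\le Ck/n$.*
4. *$\|\mathcal E(B)\|\le C\big(\sqrt{k\ell/n}+k\log^3(2n)/n\big)$ with probability at least $1-1/(100k)$.*

Part 2 alone would lead to a total squared error of order $k^3/n$. It is Part 3 that governs the final accuracy and saves a factor of $k$. Part 4 controls the initialization.

### 3.2 Initialization and Fixed-Point Iteration

> **Algorithm 1 (Unmixing).** Input: two independent batches of $n$ pairs.
>
> 1. Compute $\hat{\mathcal K}_1$ and $\hat{\mathcal K}_2$ from the two batches.
> 2. Let $\mathcal R=g(\hat{\mathcal K}_2)$, where $g(x)=x^{-1}\mathbf 1\{x>1/2\}$. Set $\mathcal T=\hat{\mathcal K}_1\mathcal R$.
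> 3. For $l=1,\dots,L=C_0k^5$, draw a standard Gaussian $G_l\in\mathbb H_k$. Let $v$ be a unit eigenvector for the largest eigenvalue of $\mathcal T(G_l)$. Keep $v$ only if $\langle vv^\dagger,\mathcal T(vv^\dagger)\rangle\ge0.98$.
> 4. Update each kept vector $\lceil\log n\rceil$ times by $v\leftarrow\mathcal T(vv^\dagger)v/|\mathcal T(vv^\dagger)v|$.
> 5. Scan the results, and output $v$ if $|v^\dagger v'|\le1/2$ for every $v'$ already output.

Here $C_0$ is a large absolute constant. The operator $\mathcal R$ has rank $k$, which keeps the slices small in Hilbert–Schmidt norm. It also equalizes the $\kappa_j$, so the number of slices does not depend on $F$ and no deflation is needed.

**Theorem 3.1.** *Assume (2), with $n\ge C_1k^2$ and $\eta\le c_1/\sqrt k$ for suitable constants $C_1,c_1$. With probability at least $0.9$, Algorithm 1 outputs exactly $k$ vectors, and after relabeling*
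$$\sum_{j=1}^k\sin^2\angle(v_j,u_j)\le C\Big(\frac{k^2}n+k\eta^2\Big).$$

### 3.3 Recovering the State

> **Algorithm 2 (Tomography).** Input: $N$ copies, converted into $N/2$ observations.
>
> 1. From half of the observations, compute $\hat\Gamma$, the average of $XX^\dagger$ minus $\frac32I$. Let the columns of $J$ be orthonormal eigenvectors of $\hat\Gamma$ for its eigenvalues above $1/2$. If there are none, return the vacuum.
> 2. Run Algorithm 1 on the vectors $J^\dagger X$ from the other half, and set $\hat u_j=Jv_j$.
> 3. Let $\hat f_j$ be the integer nearest to $\hat u_j^\dagger\hat\Gamma\hat u_j$.
> 4. Complete the polar factor of $[\hat u_1,\hat u_2,\dots]$ to a unitary $\hat W$, pad $\hat f$ with zeros, and return $\mathcal U_{\hat W}|\hat f\rangle$.

The algorithm does not need to know $k$ or $f$. We analyze it with some residual squeezing allowed, for later use.

**Theorem 3.2.** *Let the state be $\mathcal U_{S,r}|f\rangle$, where $f$ has at most $k$ nonzero entries, $k\ge1$, and $\|S-W\|\le\eta_0$ for a unitary $W$. If $N\ge C_2km$ and $\eta_0\le c_2/\sqrt k$ for suitable constants $C_2,c_2$, then with probability at least $0.85$,*
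$$d\big(\mathcal U_{\hat W}|\hat f\rangle,\ \mathcal U_W|f\rangle\big)\le C\sqrt{k\,(m/N+\eta_0^2)}.$$

Taking $\eta_0=0$ and comparing with Theorem 2.1 gives our main result.

**Corollary 3.3.** *For fixed $F$, $m\ge2$ and $\varepsilon\le\varepsilon_0$, the number of copies needed to learn $\mathsf{BS}(m,k,F)$ to accuracy $\varepsilon$ is $\Theta(km/\varepsilon^2)$. It is attained by nonadaptive heterodyne detection in time polynomial in $m$ and $1/\varepsilon$.*

### 3.4 Pre-whitening and Unknown Squeezing

To handle squeezing we need an analogue of pre-whitening that is itself symplectic. We state it for general inputs.

Let $\varphi$ be a single-mode pure state with $\langle e^{\hat n/F}\rangle\le e$, mean $s$ and covariance $V$. Put $T=(V/\sqrt{\det V})^{1/2}$, and call $\mathcal U_{T,s}^\dagger\varphi$ the *standard form* of $\varphi$. It satisfies $\langle\hat a\rangle=\langle\hat a^2\rangle=0$ and has covariance $(2\nu+1)I$, where $\nu\le F$ is its mean photon number. Fock states are their own standard forms.

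Since $\|T\|\le C$, every state in $\mathsf{GE}(m,F,z)$ can be written as $\mathcal U_{S,r}\Phi$, where $\Phi$ is a product of standard forms and $\|S\|\le Cz$. Put
$$N_z=(m+\log\log\log z)\log\log z.$$

**Lemma 3.** *Let $\psi=\mathcal U_{S,r}\Phi$ be as above and let $N\ge Cm$. Using $CN_z+N$ copies, Gaussian unitaries, heterodyne detection and polynomial time, one can find a Gaussian unitary $\mathcal V$ with the following property. With probability at least $0.95$, $\mathcal V^\dagger\psi=\mathcal U_{S',r'}\Phi$, where for some unitary $W$,*
$$\|S'-W\|+|r'|\le C\sqrt{m/N}.$$

**Theorem 3.4.** *The class $\mathsf{GF}(m,F,z)$ can be learned to accuracy $\varepsilon$ from $C(m^2/\varepsilon^2+N_z)$ copies, using Gaussian unitaries, heterodyne detection and time polynomial in the number of copies.*

The term $m^2/\varepsilon^2$ is optimal, by Theorem 2.1 with $k=m$.

## 4 General Product Inputs

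For general inputs the fourth cumulant may vanish, and a mode may be arbitrarily close to Gaussian. Purity limits both problems. Let $\kappa^{p,q}$ be the joint cumulant of $p$ copies of $\alpha$ and $q$ copies of $\bar\alpha$, where $\alpha$ is the heterodyne outcome of a standard form.

**Lemma 4.** *There is an integer $t=t(F)$ such that every standard form, with mean photon number $\nu$, satisfies*
$$\gamma:=\sum_{3\le p+q\le t,\ p\ge q}|\kappa^{p,q}|^2\ge c\nu^2.$$

Each mode is therefore either visible in a cumulant of bounded order or close to the vacuum. A single random slice recovers all the visible modes, and the others need not be separated from one another.

**Theorem 4.1.** *The class $\mathsf{GE}(m,F,z)$ can be learned to accuracy $\varepsilon$ from $C\{(m/\varepsilon)^{C}+N_z\}$ copies, in time polynomial in that number. The procedure uses Gaussian unitaries and single-mode measurements. Its output is a Gaussian unitary together with $m$ single-mode states.*

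## 5 Concluding Remarks

We have determined the copy complexity of Gaussian-transformed Fock states in terms of the dimension and the accuracy, and have shown that it is attained in polynomial time. We have also extended polynomial-time learning to Gaussian-entanglable states with exponential tails.

Several questions remain. We treat $F$ as fixed and do not determine the optimal dependence on it. In Theorem 4.1 the exponent depends on $F$ through a compactness argument, and our tail condition is stronger than the energy moment condition of Zhao et al. (2024). We do not know whether the exponent can be made absolute. Finally, we assume ideal devices, and the optimal rate under photon loss deserves study.

## Appendix A: Proofs

We use one further lemma. It is proved, along with Lemmas 1–4, in Section A.4.

**Lemma 5.**

1. *Let $U_0,U_1$ be $m\times k$ isometries, and let the unitary $W_0$ extend $U_0$. Then some unitary $W_1$ extending $U_1$ satisfies $\|W_1-W_0\|_{\rm HS}\le3\|U_1-U_0\|_{\rm HS}$.*
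2. *For symplectic $S$, we have $d(\mathcal U_{S,r}|f\rangle,|f\rangle)\le C(\|S-I\|_{\rm HS}+|r|)$. The same bound, multiplied by $m$, holds for any product of single-mode pure states with $\langle\hat n^2\rangle\le C$.*

### A.1 Proofs of Results in Section 2

**Proof of Theorem 2.1.** All constants in this proof are absolute. Let $f$ consist of $k$ ones followed by zeros. Let $I_1$ be the first $k_1=\min(k,\lfloor m/2\rfloor)$ modes and $I_2$ the other $k_2=m-k_1$ modes. Then $k_1k_2\ge km/6$.

For $x\in\{\pm1\}^{I_2\times I_1}$, let $\Theta_x$ be the real antisymmetric matrix with $(I_2,I_1)$ block $x$ and zero diagonal blocks. Put
$$\theta=20\varepsilon/\sqrt{k_1k_2},\qquad W_x=e^{\theta\Theta_x},\qquad\psi_x=\mathcal U_{W_x}|f\rangle.$$
We claim that for small $\varepsilon$, with $h(x,y)$ the Hamming distance,
$$\theta^2h(x,y)\le d(\psi_x,\psi_y)^2\le20\,\theta^2h(x,y).\tag{3}$$

Set $\Delta^2=4\theta^2h(x,y)$, so that $\Delta\le40\varepsilon$. Since $\theta\|\Theta_x\|_{\rm HS}\le30\varepsilon$, the exponential and logarithmic series show that the real antisymmetric matrix $\Theta=\log(W_x^{-1}W_y)$ satisfies
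$$\|\Theta-\theta(\Theta_y-\Theta_x)\|_{\rm HS}\le C\varepsilon\Delta.$$
The overlap of $\psi_x$ and $\psi_y$ is $\langle f|e^{-\mathrm iH}|f\rangle$, where $H=\mathrm i\sum_{i\ne j}\Theta_{ij}\hat a_i^\dagger\hat a_j$. In the state $|f\rangle$,
$$\langle H\rangle=0,\qquad\langle H^2\rangle=\sum_{i\ne j}\Theta_{ij}^2f_j(f_i+1)\in[\Delta^2/2,\ 5\Delta^2].$$
The lower bound here uses only the $(I_2,I_1)$ block.

To bound $\langle H^4\rangle$, expand $H^2|f\rangle$. Each term is $\Theta_{ij}\Theta_{pq}$ times a bounded multiple of $|f+e_i-e_j+e_p-e_q\rangle$. There are three kinds of shift.

- A shift with no cancellation arises from at most four terms.
- The shift $e_i-e_q$ has coefficient at most $C\sum_j|\Theta_{ij}\Theta_{jq}|$ in modulus.
- The zero shift has coefficient at most $C\|\Theta\|_{\rm HS}^2$ in modulus.

Summing squares gives $\langle H^4\rangle\le C\|\Theta\|_{\rm HS}^4\le C\varepsilon^2\Delta^2$.

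Let $\lambda,\lambda'$ be independent outcomes of measuring $H$ in $|f\rangle$. Then $d(\psi_x,\psi_y)^2=1-\mathbb E\cos(\lambda-\lambda')$. This lies between $\langle H^2\rangle-\frac23\langle H^4\rangle$ and $\langle H^2\rangle$, which proves (3).

Now draw $x$ uniformly, run a learner on $\psi_x^{\otimes N}$, and let $\psi_{\hat x}$ be a member of the family nearest to its output. When the learner succeeds, $d(\psi_{\hat x},\psi_x)\le2\varepsilon$, so $h(\hat x,x)\le k_1k_2/100$ by (3). Hence $\mathbb Eh(\hat x,x)\le0.35\,k_1k_2$.

On the other hand, if $h(x,y)=1$ then $d(\psi_x^{\otimes N},\psi_y^{\otimes N})^2\le20N\theta^2$. Suppose that $20N\theta^2\le1/100$. By Helstrom's bound, each coordinate of $\hat x$ is then wrong with probability at least $0.45$, a contradiction. Thus $N>1/(2000\theta^2)\ge c_0km/\varepsilon^2$. ∎

### A.2 Proofs of Results in Section 3

**Proof of Theorem 3.1.** Let $\mathcal P=\sum_jE_j\otimes E_j$, and let $\hat{\mathcal P}$ project onto the range of $\mathcal R$. Write $\mathcal E_1=\hat{\mathcal K}_1-\mathbb E\hat{\mathcal K}_1$. By Lemma 2, with probability at least $0.98$ both $\hat{\mathcal K}_1$ and $\hat{\mathcal K}_2$ are within $\delta=1/600$ of $\mathcal K$.

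*Step 1: $\mathcal T$ is close to $\mathcal P$.* By Weyl's inequality, $\hat{\mathcal K}_2$ has exactly $k$ eigenvalues above $1/2$, and the others have modulus at most $\delta$. Thus $\|(I-\hat{\mathcal P})\mathcal K\|\le2\delta$. Since $\kappa_j\ge1$, also $\|(I-\hat{\mathcal P})\mathcal P\|\le2\delta$. We always have $\|\mathcal R\|\le2$, and
$$\mathcal K\mathcal R=\mathcal P\hat{\mathcal P}-\mathcal P(\hat{\mathcal K}_2-\mathcal K)\mathcal R.$$
Therefore
$$\|\mathcal K\mathcal R-\mathcal P\|\le4\delta,\qquad\|\mathcal T-\mathcal P\|\le6\delta=0.01.\tag{4}$$

*Step 2: every direction has a good slice.* Put $\Lambda=\sqrt{2\log(200k^2)}$. A standard normal variable exceeds $1.5\Lambda$ with probability at least $c\,k^{-9/2}\ell^{-1/2}$, for an absolute $c$. So with probability at least $0.99$, for every $j$ some slice has $\langle E_j,G_l\rangle\ge1.5\Lambda$.

Fix $j$, let $G$ be the first such slice, and write $G=\tau E_j+G^\perp$ with $\tau\ge1.5\Lambda$. Then $G^\perp$ is a standard Gaussian on the orthogonal complement of $E_j$, independent of the data. With $B=\mathcal RG$ and $h_i=\mathcal R\mathcal KE_i$,
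$$\mathcal T(G)=\sum_i\langle h_i,G\rangle E_i+(\hat{\mathcal K}_1-\mathcal K)(B).\tag{5}$$
By (4), $\|h_i-E_i\|_{\rm HS}\le4\delta$. With probability at least $0.98$, the following hold for all $j$ and all $i\ne j$:
$$|\langle h_i,G^\perp\rangle|\le(1+4\delta)\Lambda,\qquad|\langle h_j,G^\perp\rangle|\le4\delta\Lambda,\qquad\|\hat{\mathcal P}G^\perp\|_{\rm HS}\le\sqrt k+\Lambda.$$
It follows that $\langle h_j,G\rangle\ge0.98\tau$, and that $\langle h_i,G\rangle\le0.68\tau$ for $i\ne j$. Moreover
$$\|B\|_{\rm HS}\le4\tau+2\sqrt k\le C\tau\sqrt{k/\ell}.$$

The matrix $B$ is independent of the first batch. Apply Parts 1 and 4 of Lemma 2 to each of the $k$ selected slices. With probability at least $0.99$, for all of them,
$$\|(\hat{\mathcal K}_1-\mathcal K)(B)\|\le C\tau\big(\eta\sqrt k+k/\sqrt n+n^{-1/4}\log^3(2n)\big)\le\tau/200.$$
The first term of (5) has top eigenvector $u_j$ and eigengap at least $0.3\tau$. By the Davis–Kahan theorem, the top eigenvector $v$ of $\mathcal T(G)$ has $\sin\angle(v,u_j)\le1/30$.

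*Step 3: screening.* By (4), $\langle vv^\dagger,\mathcal T(vv^\dagger)\rangle$ is within $0.01$ of $\sum_i|u_i^\dagger v|^4$ for every unit $v$. The vectors of Step 2 therefore pass the test. Conversely, any vector that passes has $\max_i|u_i^\dagger v|^2\ge0.97$, so $\sin\angle(v,u_j)\le1/4$ for some $j$.

*Step 4: iteration.* Suppose that $s=\sin\angle(v,u_j)\le1/4$, and choose the phase of $v$ so that $u_j^\dagger v\ge0$. Put
$$\mathcal N=\mathcal T-\mathcal P,\qquad b_j=|(I-E_j)\mathcal N(E_j)u_j|\le0.01.$$
The vector $\mathcal P(vv^\dagger)v=\sum_i|u_i^\dagger v|^2(u_i^\dagger v)u_i$ has component $(1-s^2)^{3/2}$ along $u_j$. Its orthogonal part has norm at most $s^3$. Both $|v-u_j|$ and $\|vv^\dagger-E_j\|_{\rm HS}$ are at most $\sqrt2s$, so
$$|\mathcal N(vv^\dagger)v-\mathcal N(E_j)u_j|\le0.03s.$$
The sine after one update is therefore at most
$$\frac{s^3+0.03s+b_j}{(1-s^2)^{3/2}-0.01}\le\frac s8+2b_j\le\frac14.$$
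After all the updates it is at most $3b_j+1/n$.

The matrix $\mathcal K\mathcal RE_j$ is diagonal in the basis $(u_i)$, so it does not contribute to $b_j$. Hence $b_j\le C\eta+|\mathcal E_1(\mathcal RE_j)u_j|$. Conditionally on the second batch, Part 3 of Lemma 2 and Markov's inequality give
$$\sum_jb_j^2\le C(k\eta^2+k^2/n)$$
with probability at least $0.99$.

Finally, two vectors within angle $\arcsin(1/4)$ of the same $u_j$ have overlap above $1/2$. If they are that close to different $u_j$, their overlap is below $1/2$. So the last step of the algorithm outputs exactly one vector for each $j$. The failure probabilities sum to less than $0.1$. ∎

**Proof of Theorem 3.2.** Let $\Gamma=W\operatorname{diag}(f)W^\dagger$. By Lemma 1, $\|\mathbb EXX^\dagger-\frac32I-\Gamma\|\le C\eta_0$. Subgaussian covariance estimation (Vershynin, 2018, Section 4.7) gives, with probability at least $0.99$,
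$$\|\hat\Gamma-\Gamma\|\le\eta_1:=C(\sqrt{m/N}+\eta_0)\le1/4.$$
The number of columns of $J$ then equals the number of occupied modes. If it is zero the output is exact, and otherwise we may assume that it is $k$.

Let $U_0$ consist of the columns of $W$ for the occupied modes. The argument of Step 1 above gives $\|(I-JJ^\dagger)U_0\|\le2\eta_1$. The singular values of $J^\dagger U_0$ thus lie in $[1-4\eta_1^2,1]$, and its unitary polar factor $U$ satisfies
$$\|J^\dagger U_0-U\|\le\eta_1,\qquad\|JU-U_0\|\le3\eta_1.$$

Condition on $J$. The vectors $J^\dagger X$ follow model (2) with $\eta=\eta_0+\eta_1$. Indeed, $A$ is the restriction of $J^\dagger S$ to the occupied modes, and the unoccupied modes join the Gaussian noise.

Apply Theorem 3.1 with $n=\lfloor N/16\rfloor$. After permuting the columns of $U_0$ and changing their phases,
$$\|[\hat u_1,\dots,\hat u_k]-U_0\|_{\rm HS}\le\omega:=C\sqrt{k(m/N+\eta_0^2)}.$$
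For suitable $C_2$ and $c_2$ we have $\eta_1+2F\omega<1/2$, so every $\hat f_j$ is correct. The polar factor is a nearest isometry, so it is within $2\omega$ of $U_0$.

The state $\mathcal U_W|f\rangle$ depends only on the occupied columns, up to their phases, and on their occupations. Both parts of Lemma 5 now bound the trace distance by $C\omega$. ∎

**Proof of Theorem 3.4.** Take $N=C'm^2/\varepsilon^2$ with $C'$ large. Apply Lemma 3, and run Algorithm 2 on $N$ fresh copies of $\mathcal V^\dagger\psi$.

Theorem 3.2 applies with $k=m$ and $\eta_0=C\sqrt{m/N}$. It shows that the output is within $Cm/\sqrt N$ of $\mathcal U_W|f\rangle$. By Lemma 5,
$$d(\mathcal U_{S',r'}|f\rangle,\mathcal U_W|f\rangle)\le C(\|S'-W\|_{\rm HS}+|r'|)\le Cm/\sqrt N.$$
Hence $\mathcal V\mathcal U_{\hat W}|\hat f\rangle$ is within $\varepsilon$ of $\psi$ with probability at least $0.8$. ∎

### A.3 Proofs of Results in Section 4

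**Proof of Theorem 4.1.** Put $\delta=c\varepsilon/m$ with $c$ small. Write the state as $\psi=\mathcal U_{S,r}\Phi$, where $\Phi$ is a product of standard forms. Let $\nu_j$ and $\gamma_j$ be the quantities of Lemma 4 for mode $j$. Call mode $j$ *visible* if $\nu_j\ge\nu_0:=\delta^2/m$.

Apply Lemma 3 with $N=C(m/\varepsilon)^{C'}$, where $C'$ is large. Let $u_j$ be the columns of the resulting $W$.

*Step 1: cumulants.* By (1), a heterodyne cumulant tensor of $\mathcal V^\dagger\psi$ of order at least three is obtained by applying $S'$ to every index of the corresponding tensor of $\Phi$. If $S'$ were equal to $W$, its complex components would be
$$K^{p,q}=\sum_j\kappa_j^{p,q}\,u_j^{\otimes p}\otimes\bar u_j^{\otimes q}.$$
Measure $N$ further copies. Each empirical moment of order at most $t$ has variance at most $C/N$. Chebyshev's inequality, a union bound and Lemma 3 then show that, with probability at least $0.99$, the empirical cumulants estimate every $K^{p,q}$ with $3\le p+q\le t$ to within $Cm^C/\sqrt N$. This exponent does not depend on $C'$.

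*Step 2: one random slice.* If $p\ge q$ and $p+q\ge3$, then $p\ge2$. Let $K^{p,q}_{\mathbf i}$ be the matrix obtained by fixing all indices but the first two at $\mathbf i$. At least one index is fixed, so the tensors $u_j^{\otimes(p-2)}\otimes\bar u_j^{\otimes q}$ are orthonormal. For a standard Gaussian $G\in\mathbb H_m$, it follows that
$$M:=\sum_{3\le p+q\le t,\ p\ge q}\ \sum_{\mathbf i}K^{p,q}_{\mathbf i}\,\bar G\,(K^{p,q}_{\mathbf i})^\dagger=\sum_j\gamma_jg_j\,u_ju_j^\dagger.$$
Here the $g_j=u_j^\dagger Gu_j$ are independent standard normal variables.

For $i\ne j$ and $\gamma_j>0$, we have $\mathbb P(|\gamma_jg_j-\gamma_ig_i|\le x)\le x/\gamma_j$. By Lemma 4, with probability at least $0.99$ the eigenvalue of each visible mode is at distance at least $c\nu_0^2/m^2$ from all the others.

Compute $\hat M$ from the empirical cumulants, and let $\hat W$ be a unitary matrix of its eigenvectors. With probability at least $0.99$ we have $\|G\|_{\rm HS}\le10m$, and then $\|\hat M-M\|\le Cm^C/\sqrt N$. For $C'$ large, the Davis–Kahan theorem shows that each visible $u_j$ is within $\delta/m^2$ of a column of $\hat W$, up to a phase. These columns are distinct, since the $u_j$ are orthogonal.

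By Lemma 5, some unitary $\tilde W$ has the visible $u_j$, with these phases, in the same positions and satisfies $\|\tilde W-\hat W\|_{\rm HS}\le3\delta m^{-3/2}$.

*Step 3: reduction to a product state.* Obtain $\Phi_0$ from $\Phi$ by replacing each invisible mode with the vacuum. Then $d(\Phi,\Phi_0)^2\le m\nu_0=\delta^2$.

Interferometers preserve the vacuum. Hence $\mathcal U_W\Phi_0=\mathcal U_{\tilde W}\Phi_1$, where $\Phi_1=\bigotimes_j\phi_j$ is obtained from $\Phi_0$ by permuting modes and rotating phases. Part 2 of Lemma 5, applied to $W^\dagger S'$ and to $\hat W^\dagger\tilde W$, gives
$$d\big(\mathcal U_{\hat W}^\dagger\mathcal V^\dagger\psi,\ \Phi_1\big)\le C\delta.$$

*Step 4: single-mode tomography.* The $j$th marginal of $\mathcal U_{\hat W}^\dagger\mathcal V^\dagger\psi$ is within $C\delta$ of $\phi_j$. Since $\phi_j$ has mean photon number at most $F$, it has mass at most $\delta^2$ outside the first $n_0=\lceil F/\delta^2\rceil$ Fock states.

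Estimate each entry of the leading $n_0\times n_0$ block of each marginal to within $\delta/n_0$. The real and imaginary parts of these entries are expectations of bounded single-mode observables. So polynomially many copies suffice for success with probability $0.99$.

The top eigenvector $\hat\phi_j$ of the estimated block is within $C\delta$ of $\phi_j$. Therefore $\mathcal V\mathcal U_{\hat W}\bigotimes_j\hat\phi_j$ is within $Cm\delta\le\varepsilon$ of $\psi$. ∎

### A.4 Proofs of Lemmas

**Proof of Lemma 1.** Let $Z^0$ be the heterodyne outcome of $|f\rangle$. Its coordinates are independent and rotation invariant, and $|Z_j^0|^2$ has the Gamma law with shape $f_j+1$. Hence $\mathbb E|Z_j^0|^2=f_j+1$ and $\mathbb E|Z_j^0|^4=(f_j+1)(f_j+2)$, so the fourth cumulant is $-f_j(f_j+1)$.

By (1), a noisy outcome has characteristic function
$$e^{\mathrm i\langle\xi,r\rangle}\ \mathbb Ee^{\mathrm i\langle S^\top\xi,Z^0\rangle}\ e^{-(2|\xi|^2-|S^\top\xi|^2)/8}.$$
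It therefore has the law of $r+SZ^0+\zeta$. The normalized difference of two outcomes removes $r$, preserves covariances, and halves fourth cumulants. ∎

**Proof of Lemma 2.** *Part 1.* Let $G_{\mathbb R}$ be the real symmetric matrix of the form $x\mapsto x^\dagger Gx$, and let $\Sigma$ be the real covariance of $X$. Then
$$\mathbb E\langle Y,G\rangle^2=\operatorname{Var}(X^\top G_{\mathbb R}X),\qquad\mathbb E\langle\tilde Y,G\rangle^2=2\operatorname{tr}(G_{\mathbb R}\Sigma)^2.$$
The first minus the second is the fourth cumulant of $X$ contracted with two copies of $G_{\mathbb R}$.

Cumulants add over independent summands, and $\zeta$ contributes nothing. So $\langle G,\mathbb E\hat{\mathcal K}\,G\rangle=\mathsf q(A^\top G_{\mathbb R}A)$, where $\mathsf q$ is a sum of quadratic forms in the diagonal $2\times2$ blocks of its argument, with coefficients bounded by $C$.

For $A=U$ these blocks are $(u_j^\dagger Gu_j)I_2$, and the value is $\langle G,\mathcal KG\rangle$. Since $\|A^\top G_{\mathbb R}A-U^\top G_{\mathbb R}U\|_{\rm HS}\le C\eta\|G\|_{\rm HS}$, the two self-adjoint operators differ by at most $C\eta$.

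*Moment bounds.* The pair $(X,X')$ is a linear image, of norm at most $C$, of a vector $w$ made of independent centered $C$-subgaussian blocks of dimension two. Both $\langle Y,B\rangle$ and $\langle\tilde Y,B\rangle$ are centered quadratic forms in $w$, with matrices of Hilbert–Schmidt norm at most $C$. We claim that for $q\ge2$,
$$\|\langle Y,B\rangle\|_{L^q}+\|\langle\tilde Y,B\rangle\|_{L^q}\le Cq.\tag{6}$$

The diagonal blocks are handled by Bernstein's inequality. For the off-diagonal part $w^\top B^\circ w$, decoupling (de la Peña and Giné, 1999, Theorem 3.1.1) replaces one factor $w$ by an independent copy $w'$, at the cost of a constant in $L^q$. Conditioning on $w'$ then gives the bound $C\sqrt q\,\||B^\circ w'|\|_{L^q}\le Cq\|B^\circ\|_{\rm HS}$. This proves (6).

We also use the following facts. The norms $\|Y\|_{\rm HS}$ and $\|\tilde Y\|_{\rm HS}$ are at most $|X|^2+|X'|^2$. Subgaussianity gives $\mathbb P(|X|^2>C(k+x))\le e^{-x}$. Finally, $|Yu|$ and $|\tilde Yu|$ have $L^4$ norm at most $C\sqrt k$.

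*Part 2.* We apply Theorem 1 of Adamczak et al. (2011). It concerns $n\ge D$ independent vectors in $\mathbb R^D$ whose unit marginals have $\psi_1$ norm at most $K$, where $K\ge1$. It assumes that their largest length exceeds $K\sqrt D(n/D)^{1/4}$ with probability at most $e^{-\sqrt D}$. It concludes that the empirical second moment operator is within $O(K^2\sqrt{D/n})$ of its mean, with probability at least $1-2e^{-c\sqrt D}$.

Take $D=k^2$. The first hypothesis follows from (6). The second holds because the largest length is at most $C(k+\log n)$ with the required probability. Applying the theorem to $(Y_i)$ and to $(\tilde Y_i)$ proves Part 2 when $k$ exceeds an absolute constant. For smaller $k$, use $\mathbb E\|\mathcal E\|_{\rm HS}^2\le Ck^4/n$ and Markov's inequality.

*Part 3.* We have $\mathcal E(B)=n^{-1}\sum_i(R_i-\mathbb ER_i)$, where $R_i=\langle\tilde Y_i,B\rangle\tilde Y_i-\langle Y_i,B\rangle Y_i$. By (6) and the Cauchy–Schwarz inequality, $\mathbb E|R_iu|^2\le Ck$ for every unit $u$. Part 3 follows, and so does $\|\mathbb ER_i^2\|\le Ck$.

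*Part 4.* We apply Theorem A.1 of Chen, Gittens and Tropp (2012), after symmetrization. For independent Hermitian $k\times k$ matrices and $q\ge2\log(3k)$, it gives
$$\Big\|\,\big\|\textstyle\sum_i(R_i-\mathbb ER_i)\big\|\,\Big\|_{L^q}\le C\sqrt q\,\big\|\textstyle\sum_i\mathbb ER_i^2\big\|^{1/2}+Cq\,\big\|\max_i\|R_i\|\big\|_{L^q}.$$
The moment bounds above give $\|\,\|R_i\|\,\|_{L^p}\le Ckp^2$. Taking $p=q+\log n$ shows that the maximum has $L^q$ norm at most $Ck(q+\log n)^2$. Now take $q=2\log(100k)$ and apply Markov's inequality. ∎

**Proof of Lemma 3.** The state has covariance $V=SDS^\top$, where $D$ is diagonal, commutes with $\Omega$, and satisfies $I\le D\le(2F+1)I$.

For a unit quadrature $\hat x$ and an integer $q\geq1$, we have $\|\hat x^q\varphi\|\le C^q\|(\hat n+q)^{q/2}\varphi\|$. The tail assumption therefore makes the quadratures of each input, and of its standard form, $C$-subgaussian. By (1), $\langle\xi,\alpha-r\rangle$ is a sum of independent such quadratures and a Gaussian. Its subgaussian norm is thus at most $C$ times its standard deviation, whatever $S$ is.

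*Step 1: reducing the squeezing.* From $C(m+\log(1/\beta))$ copies, a rescaled sample covariance $\hat\Sigma$ satisfies
$$V+I\le\hat\Sigma\le3(V+I)$$
with probability at least $1-\beta$. Write $\hat\Sigma=Q\hat DQ^\top$ in Williamson form, and apply $\mathcal U_Q^\dagger$ to all later copies. This replaces $S$ by $S_1=Q^{-1}S$, and $S_1S_1^\top\le Q^{-1}VQ^{-\top}\le\hat D$.

The largest symplectic eigenvalue of a positive definite $\Sigma$ is $\|\Sigma^{1/2}\Omega\Sigma^{1/2}\|$, which is monotone in $\Sigma$. The symplectic eigenvalues of $SS^\top+I$ are the numbers $\sigma+1/\sigma$, where $\sigma$ is a singular value of $S$. Since $\hat\Sigma\le3(2F+1)(SS^\top+I)$, we obtain
$$\|S_1\|^2\le\|\hat D\|\le6(2F+1)\|S\|.$$
After $O(\log\log z)$ rounds, $\|S\|\le12(2F+1)$. Taking $1/\beta$ to be $100$ times the number of rounds, this step costs $CN_z$ copies.

*Step 2: whitening.* Now $\|S^{-1}\|=\|S\|\le C$. With probability at least $0.98$, $N$ more copies give estimates with
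$$|\hat r-r|\le C\sqrt{m/N},\qquad\hat V=S(D+\Xi)S^\top,\qquad\|\Xi\|\le C\sqrt{m/N}\le1/4.$$
Write $\hat V=Q\hat DQ^\top$ in Williamson form and apply $\mathcal U_{Q,\hat r}^\dagger$. The new parameters are $S'=Q^{-1}S$ and $r'=Q^{-1}(r-\hat r)$.

Split any real matrix as $M=M_++M_-$, where $M_\pm=\frac12(M\pm\Omega M\Omega^{-1})$ are its complex-linear and antilinear parts. Since $S'$ is symplectic, $S'^{-\top}=S'_+-S'_-$. The antilinear part of the identity $\hat DS'^{-\top}=S'(D+\Xi)$ reads
$$\hat DS'_-+S'_-D=-(S'\Xi)_-.$$
Its solution is $S'_-=-\int_0^\infty e^{-x\hat D}(S'\Xi)_-e^{-xD}\,dx$. Because $\hat D>0$ and $D\ge I$, this gives $\|S'_-\|\le\|S'\|\|\Xi\|$.

The linear part of $S'^{-1}S'=I$ reads $S_+'^\top S'_+=I+S_-'^\top S'_-$. So the unitary polar factor $W$ of $S'_+$ satisfies $\|S'_+-W\|\le\|S'_-\|$, and $\|S'\|\le1+2\|S'_-\|$.

Combining these bounds gives $\|S'_-\|\le2\|\Xi\|$ and $\|S'-W\|\le4\|\Xi\|$. Finally $\|Q^{-1}\|=\|S'S^{-1}\|\le C$, which bounds $|r'|$. Take $\mathcal V^\dagger$ to be the composition of all the unitaries applied. ∎

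**Proof of Lemma 4.** First suppose that $\nu\le1/8$, and write the standard form as $\sum_jc_j|j\rangle$. The condition $\langle\hat a\rangle=0$ and the Cauchy–Schwarz inequality give
$$|c_0c_1|\le\sum_{j\ge1}\sqrt{j+1}\,|c_jc_{j+1}|\le\nu.$$
Since $|c_0|^2\ge1-\nu$, we have $|c_1|^2\le8\nu^2/7$. Using $\langle\hat a\rangle=\langle\hat a^2\rangle=0$,
$$\kappa^{2,2}=\langle\hat n(\hat n-1)\rangle-2\nu^2\ge\nu-|c_1|^2-2\nu^2\ge\nu/2.$$

Now consider $\nu\ge1/8$. The unit vectors with $\langle e^{\hat n/F}\rangle\le e$ form a compact set, on which all polynomial moments are continuous. So $\nu$ and the cumulants of the standard form are continuous on this set, and its subset $\{\nu\ge1/8\}$ is compact.

Suppose that all cumulants of order at least three vanish at some point of this subset. Then the heterodyne law has Gaussian moments and is therefore Gaussian. By (1) the state is Gaussian, and a pure Gaussian state has $\nu=0$, a contradiction.

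The open sets $\{\gamma>0\}$, which increase with $t$, thus cover the subset. One of them, with $t\ge4$, covers it alone, and there $\gamma$ has a positive minimum. Since $\nu\le F$, the lemma follows. ∎

**Proof of Lemma 5.** *Part 1.* Write $W_0=[U_0,Q_0]$ and $\omega=\|U_1-U_0\|_{\rm HS}$. Then $\|U_1^\dagger Q_0\|_{\rm HS}\le\omega$. The singular values $\sigma_i\in[0,1]$ of $(I-U_1U_1^\dagger)Q_0$ satisfy
$$\sum_i(1-\sigma_i)^2\le\sum_i(1-\sigma_i^2)\le\omega^2.$$
Let $Q_1$ be its polar factor, taken as an isometry onto the orthogonal complement of the range of $U_1$. Then $\|Q_1-Q_0\|_{\rm HS}\le2\omega$, and we take $W_1=[U_1,Q_1]$.

*Part 2.* We may assume that $\|S-I\|_{\rm HS}\le1/2$. Then $\log S$ lies in the symplectic Lie algebra and $\|\log S\|_{\rm HS}\le2\|S-I\|_{\rm HS}$. Up to a phase, $\mathcal U_S=e^{-\mathrm iH}$, where $H$ is quadratic in the operators $\hat a_j,\hat a_j^\dagger$ and its coefficient vector has Euclidean norm at most $C\|S-I\|_{\rm HS}$. Similarly, $\mathcal U_{I,r}$ is generated by a linear Hamiltonian whose coefficient vector has norm at most $C|r|$. By the triangle inequality, it suffices to treat the two separately.

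For any unit vector $\Phi$ and any real $\mu$, we have $d(e^{-\mathrm iH}\Phi,\Phi)\le\|(H-\mu)\Phi\|$. For $\Phi=|f\rangle$, choose $\mu$ to cancel the constant term and the terms $\hat a_j^\dagger\hat a_j$. The remaining monomials shift $f$ in distinct ways. They therefore send $|f\rangle$ to orthogonal vectors, each of norm at most $F+2$, which gives the first bound.

For a general product state, each of the $O(m^2)$ monomials gives a vector of norm at most $C$. The triangle and Cauchy–Schwarz inequalities give the second bound. ∎
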